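# The λ-invariant as an index: a short proof of the Ahmed–Lim congruence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmed and Lim compared the Iwasawa invariants of signed Selmer groups of congruent elliptic curves that are semistable above $p$. We give a short proof by identifying the imprimitive $\lambda$-invariant with the index of a map of $\mathbb F_p$-vector spaces. The proof needs no theorem on finite submodules, no structure theory of the plus/minus groups, and no Coates–Greenberg theory. The printed statement lacks a compatibility condition that its own proof requires, and we show that it is false without it. We also prove their parity theorem in full, with no Iwasawa-theoretic hypothesis.

## 1. Introduction

### 1.1 Setting

Let $p$ be an odd prime, $L'\subseteq L$ number fields, and $F=L$ or $L(\mu_p)$. Let $K=\bigcup F_n$ be the cyclotomic $\mathbb Z_p$-extension of $F$, with Galois group $\Gamma$. As in [AL], our elliptic curves $E/L'$ satisfy:

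* **(NA)** $E$ has no additive reduction above $p$.
* **(SS)** If $u\mid p$ is supersingular, then $L'_u=\mathbb Q_p$, $a_u=0$, and $u$ is unramified in $L/L'$.

Write $V=E[p]$, $A=E[p^\infty]$ and $T=T_pE$. Fix a finite set $S$ of places of $F$ containing those above $p\infty$ and the bad primes of the curves considered. Put $G_n=\operatorname{Gal}(F_S/F_n)$ and $G=\operatorname{Gal}(F_S/K)$.

The letter $w$ denotes one of the finitely many finite primes of $K$ above $S$. We write $v$ for the prime of $F$ below it, and $k_n$ for the layer of degree $p^n$ in $K_w/F_v$. Infinite places contribute nothing, since $p$ is odd.

For each supersingular $v\mid p$ fix a sign $s_v$, and let $k_{-1}$ be the maximal unramified subfield of $F_v$. Kobayashi's groups [Ko] are
$$\hat E^{\pm}(k_n)=\{x\in\hat E(k_n):\operatorname{tr}_{k_n/k_{j+1}}x\in\hat E(k_j)\text{ whenever }-1\le j<n,\ (-1)^j=\pm1\}.$$
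Their union is $\hat E^\pm(K_w)$. Using the Kummer map, define a divisible subgroup $\mathcal L_w\subseteq H^1(K_w,A)$ by
$$\mathcal L_w=\begin{cases}\text{image of }\hat E^{s_v}(K_w)\otimes\mathbb Q_p/\mathbb Z_p,&w\mid p\text{ supersingular},\\ \text{image of }E(K_w)\otimes\mathbb Q_p/\mathbb Z_p,&w\mid p\text{ not supersingular},\\ 0,&w\nmid p.\end{cases}$$
The signed Selmer group $\operatorname{Sel}(E)=\operatorname{Sel}^{\vec s}(E/K)$ is the kernel of
$$\psi:H=H^1(G,A)\longrightarrow P=\bigoplus_wP_w,\qquad P_w=H^1(K_w,A)/\mathcal L_w .$$
When it is cofinitely generated over $\mathbb Z_p$, its corank is the invariant $\lambda(E)$. Put
$$\sigma(E)=\sum_{w\nmid p}\operatorname{corank}_{\mathbb Z_p}H^1(K_w,A).$$
If $v\mid p$ is not supersingular, let $C_v(E)=\hat E[p]$. This is a line in $V$, and $V/C_v(E)$ is unramified.

### 1.2 The theorem

**Theorem A.** *Let $E_1,E_2$ satisfy (NA) and (SS). At each $v\mid p$, suppose they are both supersingular, both good ordinary, or both multiplicative. Let $\rho:E_1[p]\to E_2[p]$ be a $G_F$-isomorphism such that*

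**(M)** *$\rho(C_v(E_1))=C_v(E_2)$ at every non-supersingular $v\mid p$.*

*Then $\operatorname{Sel}(E_1)$ is cofinitely generated over $\mathbb Z_p$ if and only if $\operatorname{Sel}(E_2)$ is. In that case*
$$\lambda(E_1)+\sigma(E_1)=\lambda(E_2)+\sigma(E_2).$$

This is [AL, Theorem 4.1.1] with one necessary correction. Our condition on reduction types follows from their hypothesis (RED), and we need the congruence only over $F$. In place of (M), they assume

**(RU)** $\mu_p\not\subset L'_u$ at the good ordinary and non-split multiplicative primes $u\mid p$.

Their proof uses (RU) only to deduce (M) at those primes. At split multiplicative primes it needs (M) but does not check it. However, (RU) does not imply (M), and **the theorem as literally printed is false** (§4).

Condition (M) is automatic in the intended situation. Suppose $\rho$ is defined over a field $F'$ with $L'\subseteq F'\subseteq F$, and that (M) fails above a prime $u$ of $F'$. Identify both modules with $V$. The two lines then give
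$$V=C_1\oplus C_2,\qquad C_1\cong V/C_2,\qquad C_2\cong V/C_1. \tag{1}$$
So $V$ and $\mu_p=\det V$ are unramified at $u$. If both curves are split multiplicative at $u$, or both are non-split, then $C_1\cong\mu_p\otimes V/C_2$, and (1) even forces $\mu_p\subset F'_u$.

Thus (M) holds above $u$ whenever inertia at $u$ acts nontrivially on $\mu_p$. This is how (RU) is used in [AL, Lemma 2.1.2]. In particular, (M) holds for curves congruent over $\mathbb Q$, whatever $L$ is.

### 1.3 Previous work and what is new

The comparison is due to Greenberg–Vatsal [GV] for ordinary curves and to B. D. Kim [Ki] for supersingular curves. Ahmed–Lim [AL] treat mixed reduction and mixed signs. Nuccio–Sujatha [NS] and Ray–Sujatha [RS] prove related results when $F_v=\mathbb Q_p$ at the supersingular primes. The $\lambda$-comparison in [NS] assumes that the dual Selmer groups have no nonzero finite submodules, and [RS] assumes that $E[p]$ is irreducible.

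The standard proof computes $\lambda+\sigma$ from the *kernel* of a residual localisation map. For this one must prove that an imprimitive Selmer group is divisible. We use the *index* of the same map, so that step disappears. Our second observation is that the argument needs only a *lower bound* for the size of $\mathcal L_w$. Points of trace zero supply this bound for all reduction types at once.

| Input to the proof in [AL] | Here |
|---|---|
| Non-existence of finite submodules, by two different cited methods (Prop. 3.4.1) | Not needed |
| Kitajima–Otsuki's theory of the plus/minus groups [KO] | The kernel of one trace map |
| Coates–Greenberg theory of deeply ramified fields [CG] | Kummer theory of $\mathbb G_m$ |
| Jannsen's spectral sequence, and a separate citation when no prime is supersingular (Prop. 3.3.1) | One long exact sequence |

Several ideas are borrowed. Comparing residual local conditions comes from [GV], and lifting $\rho$ to the formal groups comes from [Ki]. The link between finiteness of a residual Selmer group and vanishing of $H^2(G,V)$ appears in [LS]. Deducing surjectivity from torsion-freeness of Iwasawa cohomology is standard, and is also done in [AL]. Congruence arguments that tolerate finite submodules occur in other settings in [Ha, KLP], and Kataoka [Ka] treats $\lambda$ as an Euler characteristic in his proof of Kida's formula.

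The whole proof of Theorem A is in §§2–3. Sections 4 and 5 are supplements.

### 1.4 Results used

Besides classical local facts stated in §3, the proof of Theorem A uses the following. All dimensions are over $\mathbb F_p$.

**Euler characteristics** [Mi, I.2.3, I.2.8, I.5.1]. Since $V$ is odd,
$$\dim H^1(G_n,V)-\dim H^2(G_n,V)=[F_n:\mathbb Q]+\dim V^{G_n}.$$
For a finite extension $k/\mathbb Q_\ell$ and a finite $\mathbb F_p[G_k]$-module $M$,
$$\dim H^1(k,M)=\dim M^{G_k}+\dim\operatorname{Hom}_{G_k}(M,\mu_p)+[k:\mathbb Q_p]\dim M,$$
where the last term is omitted if $\ell\ne p$.

**Poitou–Tate duality** [Mi, I.4.10]. We have $H^3(G_0,V)=0$. In the limit over the modules $E[p^j]$ and the fields $F_n$, the Poitou–Tate sequence gives an exact sequence
$$H^1(G,A)\to\bigoplus_wH^1(K_w,A)\to X^\vee\to H^2(G,A),\qquad X=\varprojlim_nH^1(G_n,T). \tag{2}$$

**Finiteness of torsion** [Ri]. The group $A^G$ is finite, so $T^G=0$.

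## 2. The index formula

Let $W_w\subseteq H^1(K_w,V)$ be the preimage of $\mathcal L_w$. The group $H^1(K_w,V)$ maps onto $H^1(K_w,A)[p]$, and $\mathcal L_w$ is divisible. Hence $H^1(K_w,V)/W_w=P_w[p]$. Consider
$$\phi_E:H^1(G,V)\longrightarrow\bigoplus_{w\mid p}H^1(K_w,V)/W_w .$$
The *index* of a linear map with finite kernel and cokernel is $\dim\ker-\dim\operatorname{coker}$. It is additive under composition.

**Theorem B.** *The group $\operatorname{Sel}(E)$ is cofinitely generated over $\mathbb Z_p$ if and only if $\ker\phi_E$ is finite. In that case $\operatorname{coker}\phi_E$ is finite, and*
$$\lambda(E)+\sigma(E)=\operatorname{ind}\phi_E-\dim V^G .$$

We first set up a count. Let $\gamma$ generate $\Gamma$ topologically and put $t=\gamma-1$. If $M$ is a discrete $\mathbb F_p[\Gamma]$-module with $M^\Gamma$ finite, its dual is finitely generated over the principal ideal domain $\mathbb F_p[[t]]$. Let $r(M)$ be the rank of this dual. Then $r$ is additive in exact sequences, vanishes exactly on finite modules, and satisfies
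$$\dim M[t^m]=r(M)\,m+O(1),\qquad\dim M/t^mM=O(1).$$

Since $\Gamma$ has cohomological dimension one, there are exact sequences
$$0\to H^{i-1}(G,V)/t^{p^n}\to H^i(G_n,V)\to H^i(G,V)[t^{p^n}]\to0. \tag{3}$$
So $r(H^i(G,V))$ is defined, and $\dim H^i(G_n,V)=r(H^i(G,V))\,p^n+O(1)$. The global Euler characteristic formula becomes
$$r(H^1(G,V))-r(H^2(G,V))=[F:\mathbb Q]. \tag{4}$$

**Lemma 1.** *The group $P_w[p]$ is finite for $w\nmid p$, and $r(P[p])\le[F:\mathbb Q]$.*

*Proof.* The module $\bigoplus_{w\mid v}P_w[p]$ is induced from $\operatorname{Gal}(K_w/F_v)$, and induction preserves rank. We may therefore fix $w$ and let $\gamma,t,r$ refer to this local group.

Put $d=[F_v:\mathbb Q_p]$ if $v\mid p$, and $d=0$ otherwise. The local version of (3) and the local Euler characteristic formula give $r(H^1(K_w,V))=2d$. This settles the case $w\nmid p$. For $w\mid p$, it suffices to prove $r(\mathcal L_w[p])\ge d$, since then $r(P_w[p])\le d$.

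Take $n\ge1$, with $(-1)^n=s_v$ if $v$ is supersingular. Put $m=p^n-p^{n-1}$ and
$$N=\ker\big(\operatorname{tr}:\hat E(k_n)\to\hat E(k_{n-1})\big).$$
By the formal logarithm, $N$ has $\mathbb Z_p$-rank $dm$. In the supersingular case $N\subseteq\hat E^{s_v}(k_n)$: the defining conditions involve only $j\le n-2$, so all the traces concerned vanish on $N$. Thus in every case the image $B$ of
$$N\otimes\mathbb Q_p/\mathbb Z_p\to H^1(k_n,A)\to H^1(K_w,A)$$
lies in $\mathcal L_w$.

The first map has finite kernel. The kernel of the second is a quotient of $A(K_w)$, so it has corank at most $2$. Hence $\dim B[p]\ge dm-2$. The trace element $\sum_{i=0}^{p-1}\gamma^{ip^{n-1}}$ kills $B$ and is congruent to $t^m$ modulo $p$. Therefore
$$\dim\mathcal L_w[p][t^m]\ge dm-2.$$
Letting $n\to\infty$ gives $r(\mathcal L_w[p])\ge d$. ∎

*Proof of Theorem B.* Factor $\phi_E$ as
$$H^1(G,V)\xrightarrow{\ \alpha\ }H[p]\xrightarrow{\ \psi_1\ }P[p]\xrightarrow{\ \beta\ }\bigoplus_{w\mid p}P_w[p],$$
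where $\psi_1$ is the restriction of $\psi$. The maps $\alpha$ and $\beta$ are surjective, with finite kernels $A^G/pA^G$ and $\bigoplus_{w\nmid p}P_w[p]$. Since $\ker\psi_1=\operatorname{Sel}(E)[p]$, the first assertion follows. Assume from now on that this kernel is finite.

*Step 1: $H$ is divisible.* By (4) and Lemma 1,
$$r(\operatorname{coker}\psi_1)+r(H^2(G,V))=r(P[p])-[F:\mathbb Q]\le0 .$$
So $\operatorname{coker}\psi_1$ and $H^2(G,V)$ are finite. In particular $t$ is nilpotent on $H^2(G,V)$. It is also surjective there, by (3) and $H^3(G_0,V)=0$. Hence $H^2(G,V)=0$. The cohomology sequence of $0\to V\to A\to A\to0$ now shows that $H$ is divisible and that $H^2(G,A)=0$.

*Step 2: $\psi$ is surjective.* Put $Q=\operatorname{coker}\psi$. Since $\psi(H)$ is divisible, $Q[p]$ is a quotient of $\operatorname{coker}\psi_1$. So $Q^\vee$ is finitely generated over $\mathbb Z_p$. By (2) and Step 1, it is a $\Gamma$-submodule of $X$.

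Put $\Lambda=\mathbb Z_p[[\Gamma]]=\mathbb Z_p[[t]]$. Shapiro's lemma gives $X=H^1(G_0,T\otimes\Lambda)$. By Cayley–Hamilton, some monic $f\in\mathbb Z_p[t]$ kills $Q^\vee$. The cohomology sequence of multiplication by $f$ on $T\otimes\Lambda$ shows that $X[f]$ is a quotient of
$$H^0(G_0,T\otimes\Lambda/f)\subseteq T^G\otimes\Lambda/f=0 .$$
Here we used that $\Lambda/f$ is a free $\mathbb Z_p$-module of finite rank on which $G$ acts trivially. Hence $Q=0$.

*Step 3: add the indices.* Apply the snake lemma to multiplication by $p$ on
$$0\to\operatorname{Sel}(E)\to H\to P\to0 .$$
Since $H$ is divisible, we get
$$\operatorname{ind}\psi_1=\dim\operatorname{Sel}(E)[p]-\dim\operatorname{Sel}(E)/p=\lambda(E).$$
Each $P_w$ is a quotient of $H$, hence divisible, so $\operatorname{ind}\beta=\sigma(E)$. Since $A^G$ is finite, $\operatorname{ind}\alpha=\dim V^G$. Adding the three indices proves the formula. ∎

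## 3. The local conditions modulo $p$

It remains to show that $\rho$ identifies $\phi_{E_1}$ with $\phi_{E_2}$. Write $W(E/k)$ for the Kummer image of $E(k)/p$. This is the kernel of $H^1(k,V)\to H^1(k,E)$.

**Lemma 2.** *Let $k/\mathbb Q_p$ be finite, let $E/k$ have good ordinary or multiplicative reduction, and put $C=\hat E[p]$. Then $W(E/k)$ depends only on the pair $(V,C)$ and on whether the reduction is good or multiplicative. Its image in $H^1(k,V/C)$ consists of unramified classes.*

*Proof.* In the multiplicative case, let $k'$ be the unramified quadratic extension of $k$, and put $U=k'^\times$. In the good case, let $k'$ be the completion of $k^{\mathrm{ur}}$, and put $U=1+\mathfrak m_{k'}$.

The map $H^1(k,E)[p]\to H^1(k',E)$ is injective. In the first case this holds because $p$ is odd. In the second, a torsor with a $k'$-point has a $k^{\mathrm{ur}}$-point by Hensel's lemma, and is then trivial by Lang's theorem [Mi, I.3.8]. So $W(E/k)$ is the preimage of $W(E/k')$.

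Over $k'$ we have either Tate's parametrisation $\mathbb G_m\to E$, or an isomorphism $\hat{\mathbb G}_m\cong\hat E$, since $\hat E$ has height one [Lu]. Each maps $\mu_p$ isomorphically onto $C$, and maps $U$ onto $E(k')/p$. In the good case the latter uses the divisibility of $\tilde E(\overline{\mathbb F}_p)$. Hence $W(E/k')$ is the image of
$$U\to H^1(k',\mu_p)\cong H^1(k',C)\to H^1(k',V).$$
Two isomorphisms $\mu_p\cong C$ differ by a scalar, which does not change this image. Both assertions follow. ∎

**Lemma 3.** *Let $v\mid p$ be supersingular for $E_1$ and $E_2$. Every $G_{F_v}$-isomorphism $\rho:E_1[p]\to E_2[p]$ is induced by an isomorphism $\hat E_1\to\hat E_2$ over the integers of $k_{-1}$.*

*Proof.* By (SS), the Frobenius of each reduced curve over $\mathbb F_p$ has square $-p$. So the series $f_i=[-p]_{\hat E_i}\in\mathbb Z_p[[x]]$ has linear term $-px$ and is congruent to $x^{p^2}$ modulo $p$. Thus $\hat E_i$ is a Lubin–Tate group for $\mathcal O=\mathbb Z_{p^2}$ and the uniformiser $-p$. We use two facts from [LT].

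* For each $a\in\mathcal O^\times$ there is a unique $\theta_a=ax+\cdots\in\mathcal O[[x]]$ with $\theta_a\circ f_1=f_2\circ\theta_a$. It is an isomorphism $\hat E_1\to\hat E_2$, and $\theta_a=\theta_1\circ[a]$.
* The group $E_1[p]=\hat E_1[p]$ is a line over $\mathcal O/p=\mathbb F_{p^2}$. The inertia group of $\mathbb Q_p$ acts on it through a surjection onto $\mathbb F_{p^2}^\times$.

The ramification index of $F_v$ is $1$ or $p-1$. So its inertia group acts through at least $p+1$ scalars, and these generate the field $\mathbb F_{p^2}$. The map $\theta_1^{-1}\rho$ commutes with them, so it is $\mathbb F_{p^2}$-linear. Thus $\rho$ is induced by $\theta_a$ for a unique $a\in\mu_{p^2-1}$.

For $g\in G_{F_v}$, the conjugate series $g(\theta_a)=\theta_{g(a)}$ induces $g\rho g^{-1}=\rho$. Hence $g(a)=a$, and the coefficients of $\theta_a$ lie in $\mathcal O\cap F_v\subseteq k_{-1}$. ∎

**Proof of Theorem A.** Let $w\mid p$. If $w$ is not supersingular, then
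$$W_w=\ker\big(H^1(K_w,V)\to H^1(K_w,E)\big)=\varinjlim_nW(E/k_n).$$
By (M) and Lemma 2, $\rho$ identifies the groups $W_w$ of the two curves.

If $w$ is supersingular, then $A=\hat E[p^\infty]$. The isomorphism of Lemma 3 respects the $k_j$-points for all $j\ge-1$, the traces, and the Kummer maps. It therefore identifies the groups $\mathcal L_w$, so $\rho$ again identifies the groups $W_w$.

Thus $\rho$ identifies $\phi_{E_1}$ with $\phi_{E_2}$, and $E_1[p]^G$ with $E_2[p]^G$. Apply Theorem B. ∎

## 4. The correction is necessary

The following examples exploit the known effect of an odd ramified line on the $\mu$-invariant [Gr, §5].

Let $p=3$, $c\in\{1,2\}$ and $F=\mathbb Q(\sqrt{3c})$. Let $E_2/\mathbb Q$ be the curve
$$3^{c-1}(x^3+y^3+z^3)=xyz$$
with origin $(1:-1:0)$. Let $E_1$ be its quadratic twist by $-c$.

The three flexes on $z=0$ and the three rational flexes give $E_2[3]=\mu_3\oplus\mathbb Z/3$. For $c=1$, the reduction at $3$ is smooth and the rational flexes remain distinct, so it is good ordinary. For $c=2$, the model is regular with special fibre the triangle $xyz=0$, so the reduction is split multiplicative. The extension $\mathbb Q_3(\sqrt{-c})/\mathbb Q_3$ is unramified, and is trivial for $c=2$. So $E_1$ has the same reduction type as $E_2$.

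Since $\mu_3$ is ramified over $\mathbb Q_3$, the line $C_v(E_2)$ is the summand $\mu_3$. Since $F(\sqrt{-c})=F(\mu_3)$, over $F$ we have
$$E_1[3]\cong E_2[3]\otimes\mu_3\cong\mathbb Z/3\oplus\mu_3\cong E_2[3].$$
Here $C_v(E_1)$ is the summand $\mathbb Z/3$.

**Proposition 4.** *$\operatorname{Sel}(E_1)$ is cofinitely generated over $\mathbb Z_3$, but $\operatorname{Sel}(E_2)$ is not.*

*Proof.* Let $w$ be the prime of $K$ above $3$, and put $K'=F(\mu_{3^\infty})$. By Ferrero–Washington [FW], the class groups of the abelian fields $F(\mu_{3^n})$ have bounded $3$-rank. This has two standard consequences.

(i) *The group $H^1(G,\mathbb Z/3)$ is finite.* As $K$ is totally real, this group is isomorphic to the minus part of $H^1(\operatorname{Gal}(F_S/K'),\mu_3)$. At each layer, Kummer theory bounds that minus part using the $3$-torsion of the $S$-class group and the minus part of the $S$-units modulo cubes. Both have bounded dimension, the second by the unit theorem for CM fields.

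(ii) *Only finitely many classes in $H^1(G,\mu_3)$ are unramified at $w$.* Restriction to $K'$ embeds these classes in the group of cubic characters unramified above $3$ and outside $S$. The everywhere unramified characters form a finite group. Each of the finitely many tame primes adds at most one dimension.

For $E_1$ we have $V/C_v=\mu_3$. By Lemma 2, the $\mu_3$-component of a class in $\ker\phi_{E_1}$ is unramified at $w$. So $\ker\phi_{E_1}$ is finite, by (i) and (ii).

For $E_2$ we have $V/C_v=\mathbb Z/3$. By Lemma 2 and the splitting of $V$, the target of $\phi_{E_2}$ maps onto
$$H^1(K_w,\mathbb Z/3)/H^1_{\mathrm{ur}}(K_w,\mathbb Z/3).$$
This group is infinite, by the local Euler characteristic formula. By (i), the image of $H^1(G,V)$ in it is finite. So $\operatorname{coker}\phi_{E_2}$ is infinite.

Both claims now follow from Theorem B. ∎

Take $L=F$. Each of the following choices satisfies all the printed hypotheses of [AL, Theorem 4.1.1], and each exposes a different gap.

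1. **$c=1$, $L'=\mathbb Q$.** The congruence holds only over $L$, whereas (RU) concerns $L'$.
2. **$c=1$, $L'=F$.** The field $\mathbb Q_3(\sqrt3)$ does not contain $\mu_3$, but its inertia group acts trivially on $\mu_3$.
3. **$c=2$, $L'=F$.** Hypothesis (RU) imposes nothing at a split multiplicative prime.

## 5. The parity theorem

Ahmed and Lim deduce their Theorem 4.2.3 from the comparison theorem. That application is true as stated. We prove it directly by the method of Mazur–Rubin and Nekovář, without (M), (RU), or any hypothesis on Selmer groups over $K$. Some of the local cases above $p$ are already treated in [Ne]. For recent related work, see [GJS].

Write $\varepsilon$ for root numbers, and $s_p(E)$ for the corank of the classical $p^\infty$-Selmer group over $F$.

**Theorem C.** *Let $E_1,E_2$ satisfy (NA) and (SS), with the same supersingular primes above $p$. If $E_1[p]\cong E_2[p]$ over $F$, then*
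$$\varepsilon(E_1/F)/\varepsilon(E_2/F)=(-1)^{s_p(E_1)-s_p(E_2)} .$$

*Proof.* Identify both modules with $V$. The two Weil pairings agree up to a scalar, which we remove by rescaling one of them. For a completion $k=F_v$, local duality makes $H^1(k,V)$ a nondegenerate quadratic space, in which $W_i=W(E_i/k)$ is Lagrangian.

For Lagrangians $Y,Z$ put $\delta(Y,Z)=\dim Y/(Y\cap Z)\bmod2$. Lagrangians fall into two families, and $\delta$ records whether the families differ. Hence $\delta(Y,Z)=\delta(Y,Y')+\delta(Y',Z)$.

Mazur and Rubin [MR, Theorem 1.4 and Proposition 2.1] prove that
$$s_p(E_1)-s_p(E_2)\equiv\sum_v\delta(W_1,W_2)\pmod2 .$$
So it suffices to show, for every $v$, that
$$\varepsilon(E_1/k)/\varepsilon(E_2/k)=(-1)^{\delta(W_1,W_2)}. \tag{5}$$
For finite $v\nmid p$, this is Nekovář's compatibility theorem [Ne]. At infinite places both sides are $1$. At supersingular $v\mid p$, both root numbers are $1$. Also $W_1=W_2$ there, by Lemma 3, because $\hat E_i(k)$ has index prime to $p$ in $E_i(k)$.

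For the remaining $v\mid p$, put $C_i=C_v(E_i)$ and $h_i=\dim(V/C_i)^{G_k}$. By local duality,
$$U_i=\operatorname{im}\big(H^1(k,C_i)\to H^1(k,V)\big)=\ker\big(H^1(k,V)\to H^1(k,V/C_i)\big)$$
is Lagrangian.

If $E_i$ is multiplicative, the proof of Lemma 2 gives $W_i=U_i$. Moreover $h_i=1$ exactly when the reduction is split, that is, when the root number is $-1$.

If $E_i$ is good ordinary, its root number is $1$. The image of $W_i$ in $H^1(k,V/C_i)$ is $\tilde E_i(\kappa)/p$, where $\kappa$ is the residue field, and this has dimension $h_i$. In both cases,
$$\varepsilon(E_i/k)=(-1)^{\delta(W_i,U_i)+h_i}.$$

So (5) reduces to $\delta(U_1,U_2)\equiv h_1+h_2$. This is clear if $C_1=C_2$. Otherwise (1) holds, so $U_1\cap U_2=0$ and
$$\dim U_1=\dim H^1(k,C_1)=h_2+h_1+[k:\mathbb Q_p].$$
In this case $\mu_p$ is unramified over $k$, so the even number $p-1$ divides $[k:\mathbb Q_p]$. This proves (5). ∎
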